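\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Parton Angular Momentum from the Charm Loop in Deeply Virtual Compton Scattering at Electron-Ion Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeply virtual Compton scattering (DVCS) is the main experimental approach to Ji's spin sum rule. Existing constraints, including those projected for the EicC and the EIC, rely on a model of the generalized parton distributions (GPDs). In this work we show that the charm quark mass removes the need for a model in the division of the proton spin between quarks and gluons. At next-to-leading order, the $Q^2$ dependence of the Compton form factor at one skewness determines the whole gluon GPD, whatever the quark GPDs are. We derive an explicit sum rule for the gluon angular momentum form factor $J_g(t)$, which gives $J_u+J_d+J_s=1/2-J_g(0)$. For data of accuracy $\varepsilon$, its error is bounded by an explicit power of $\varepsilon$. A second sum rule uses only the imaginary part of the amplitude. It gives the gluon contribution above a cut in $x$ with an error linear in $\varepsilon$ and no prior bound on any GPD. The required kinematics are accessible, but the required precision is well beyond present projections.
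\end{abstract}

\maketitle

\section{Introduction}

Quark helicities account for only part of the proton spin \cite{EMC}. Ji showed that the total angular momenta of quarks and gluons are moments of GPDs, which can be studied in DVCS \cite{Ji,Mueller,Radyushkin}. With the convention $H^g(x,0,0)=xg(x)$ \cite{Diehl}, the combination $F^g=H^g+E^g$ is even in $x$, and at every skewness $\xi$
\begin{equation}
J_g(t)=\frac12\int_0^1dx\,F^g(x,\xi,t).
\label{eq:ji}
\end{equation}
With three light flavors,
\begin{equation}
J_u+J_d+J_s=\frac12-J_g(0).
\label{eq:total}
\end{equation}

DVCS measures Compton form factors (CFFs), in which $x$ has been integrated out. Angular momenta have therefore been obtained as parameters of a model \cite{GPV,Ellinghaus,HERMES}. Xie \emph{et al.}\ \cite{Xie} applied this method to pseudo data for the transverse target-spin asymmetry. They found, for example, $J_u+J_d/2.9=0.41\pm0.08$ at the EicC and $J_u+J_d/3.0=0.39\pm0.06$ at the EIC. These bands assume a fixed profile function, a factorized $t$ dependence and a valence-like shape for $E^q$.

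Such assumptions are hard to remove. Dispersive sum rules and Froissart--Gribov projections mix the angular momentum with infinitely many higher moments \cite{KMP,STS}. Bertone \emph{et al.}\ \cite{Bertone} constructed shadow GPDs, whose CFFs vanish at next-to-leading order (NLO) with massless partons. Evolution was proposed as a remedy in Ref.~\cite{Freund}, and it does constrain particular families of shadow GPDs \cite{Moffat}. Recent numerical studies find that the problem can be inverted in a finite basis, but is badly conditioned \cite{Cuic,Cloet}. We know of no published formula that gives a term of Ji's sum rule from DVCS with an error bound valid for all GPD shapes.

In this work we obtain such formulas from the charm mass $m$. The charm loop in $\gamma^*g\to\gamma g$ was calculated by Noritzsch \cite{Noritzsch}, who studied it as a correction to the cross section. We use it to invert the amplitude. Its threshold sits at $x=\xi(1+8m^2/Q^2)$, so a scan in $Q^2$ is a scan in $x$. Moreover, its leading term at small $Q^2/m^2$ is proportional to the gluon energy-momentum tensor. The latter property underlies the sum rule of Refs.~\cite{SVZ,NSVZ} between charm photoproduction and the gluon momentum fraction. A related idea is used in quarkonium production near threshold \cite{GJL}. In DVCS no charmed particle is detected, so the loop must be separated from an unknown and much larger light-parton amplitude. That separation, the resulting sum rules and their error bounds are the contribution of this paper.

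Section \ref{sec:cff} specifies the amplitude. Section \ref{sec:loop} describes its analytic structure and shows that there are no gluon shadow GPDs. The sum rules are derived in Sec.~\ref{sec:rules} and applied to collider kinematics in Sec.~\ref{sec:proj}. Section \ref{sec:sum} discusses their limits.

\section{Compton form factors with a massive charm quark}
\label{sec:cff}

We take the CFF $\F=\mathcal H+\mathcal E$ as the measured quantity. Its imaginary part is obtained by combining transverse target-spin and longitudinal spin observables \cite{BMK}. We write $z=Q^2$ and consider a window $0<z_1\le z\le z_2$ at fixed $t$. We use collinear factorization \cite{CF} with three light flavors, at a scale $\mu$ that does not vary with $z$. Then
\begin{equation}
\F(\xi,t,z)=P(z)+\F_c(z).
\label{eq:amp}
\end{equation}

The term $P$ contains all diagrams without a charm loop. Massless coefficient functions depend on $z$ only through $\ln(z/\mu^2)$, so at leading twist and NLO, $P$ is linear in $\ln z$. More generally we allow
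\begin{equation}
P\in\N=\operatorname{span}\{z^{-l}\ln^jz:\ 0\le l\le L,\ 0\le j\le K\}.
\end{equation}
The NLO case is $K=1$, $L=0$. Larger values admit any fixed order of massless corrections and finitely many power corrections. The coefficients of $P$ are unknown complex functions of $\xi$ and $t$, and we assume no bound on them. The quark GPDs enter only here.

The charm term is $\F_c=\int_0^1dx\,C(x)F^g(x,\xi,t)$, where $F^g$ is any real integrable function. Define
\begin{gather}
\hat s=z\frac{x-\xi}{2\xi},\qquad \hat u=-z\frac{x+\xi}{2\xi},\qquad \rho=\frac{4m^2}{\hat s},\nonumber\\
v=\sqrt{1-\rho},\qquad \ell=\ln\frac{v-1}{v+1},
\end{gather}
with $\hat s\to\hat s+i0$. Let $v_q$ and $\ell_q$ be the values of $v$ and $\ell$ when $\hat s$ is replaced by $-z$. In these variables, Eq.~(26) of Ref.~\cite{Noritzsch} reads
\begin{align}
C(x)={}&\frac{\alpha_se_c^2}{4\pi(x+\xi)^2}\bigg\{-\Big(1+\rho-\frac{\rho^2}2\Big)\ell^2\nonumber\\
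&-2\Big(1+\rho-\frac z{\hat s}\Big)(v\ell-v_q\ell_q)\nonumber\\
&+\Big[1-\frac{2m^2}z\,\frac{x^2+(3+8m^2/z)\xi^2}{(x-\xi)^2}\Big]\ell_q^2\bigg\}\nonumber\\
&+(x\to-x).
\label{eq:C}
\end{align}
The apparent poles at $x=\pm\xi$ cancel in the sum \cite{Noritzsch}.

Everything below is an exact consequence of Eqs.~(\ref{eq:amp})--(\ref{eq:C}). Terms omitted from this amplitude have to be counted in the error $\varepsilon$ of the data.

\section{Analytic structure of the charm loop}
\label{sec:loop}

Above threshold, $\ell=-\Lambda+i\pi$ with $\Lambda=\ln[(1+v)/(1-v)]$. Hence, for $x>0$,
\begin{gather}
\im C=\frac{\alpha_se_c^2}{2}\,\frac{\sigma(\hat s,z)}{(x+\xi)^2}\,\Theta(\hat s-4m^2),
\label{eq:imC}\\
\sigma=\sigma_0+\frac{zv}{\hat s},\qquad
\sigma_0=\Big(1+\rho-\frac{\rho^2}2\Big)\Lambda-(1+\rho)v.\nonumber
\end{gather}
Since $\Lambda\ge2v$, we have $\sigma_0\ge(1+\rho-\rho^2)v\ge v$.

We need three moments of $\sigma_0$. Let $I_n=\int_0^1\rho^nd\rho/v$, so that $I_0=2$ and $I_n=2nI_{n-1}/(2n+1)$. Integration by parts gives $\int_0^1\rho^n\Lambda\,d\rho=I_n/(n+1)$ and $\int_0^1\rho^nv\,d\rho=I_n/(2n+3)$. It follows that
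\begin{equation}
\int_0^1d\rho\,\{1,\rho,\rho^3\}\,\sigma_0=\Big\{\frac{14}9,\frac{22}{45},\frac{104}{675}\Big\}.
\label{eq:mom}
\end{equation}

At fixed $z>0$, the function $C(x)$ is analytic apart from the cuts $\hat s\ge4m^2$ and $\hat u\ge4m^2$. It falls as $\ln^2x/x^2$, so Cauchy's theorem needs no subtraction. This gives
\begin{equation}
C(x)=\frac{\kappa z^2}{2\xi^2}\,k\Big(\frac x\xi,z+i0\Big),\qquad
\kappa=\frac{11\alpha_se_c^2}{720\pi m^4},
\end{equation}
where
\begin{align}
k(y,z)={}&\frac{180m^4}{11}\int_{4m^2}^\infty ds\,\frac{\sigma(s,z)}{(s+z)^2}\nonumber\\
&\times\bigg[\frac1{s-z(y-1)/2}+\frac1{s+z(y+1)/2}\bigg].
\label{eq:k}
\end{align}
The kernel is even in $y$. By Eq.~(\ref{eq:mom}), $k(y,0)=1$ for every $y$, and so
\begin{equation}
\F_c=\kappa\,\frac{Q^4}{\xi^2}\,J_g(t)+O(Q^6).
\label{eq:EH}
\end{equation}
This is the Euler--Heisenberg term of the loop. We use $z=0$ only as a point of the analytic function (\ref{eq:k}). Factorization is never assumed outside the window.

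Take $|y|\le Y$ with $Y\ge1$, and consider the domain
\begin{equation}
\re z>-\frac{8m^2}{Y+1},\qquad z\notin\Big[\frac{8m^2}{Y-1},\infty\Big).
\label{eq:domain}
\end{equation}
For $Y=1$ there is no cut. The denominators $s+z$ and $s+z(|y|+1)/2$ have positive real parts in this half-plane. The other term of Eq.~(\ref{eq:k}) is a Cauchy integral evaluated at $z(|y|-1)/2$, and this point reaches $[4m^2,\infty)$ only when $z$ is on the cut. Thus $k$ is analytic in the domain (\ref{eq:domain}), with $k(y,\bar z)=\overline{k(y,z)}$.

Extended by zero below threshold, the density $\sigma/(s+z)^2$ is H\"older continuous in $s$ with exponent $1/2$ and falls as $\ln s/s^2$. Both properties hold locally uniformly in $z$. By the Plemelj--Privalov theorem \cite{Musk}, $k$ extends continuously to each side of the cut. It is therefore bounded, uniformly in $|y|\le Y$, on compact parts of the half-plane.

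Now suppose that two sets of GPDs give the same $\F$ at one $(\xi,t)$ throughout the window. For their difference, $P+\F_c$ is analytic in the upper half of the domain (\ref{eq:domain}) with $Y=1/\xi$. It vanishes on a boundary interval, so it vanishes identically by the reflection principle. As $z\to0^+$, $\F_c$ tends to zero, and no nonzero element of $\N$ does. Hence $P=0$ and $\F_c=0$ separately.

The coefficient of $z^j$ in $k(y,z)$ is an even polynomial in $y$ of degree at most $j$. For even $j$, its $y^j$ coefficient is
\begin{equation}
\frac{180m^4}{11}\,2^{1-j}\int_{4m^2}^\infty\frac{\sigma_0\,ds}{s^{j+3}}>0.
\end{equation}
By induction, all even moments of the difference of the gluon GPDs vanish. Polynomials in $x^2$ are dense in the continuous functions on $[0,1]$, which proves the following.

\medskip\noindent\textbf{Result 1.} \emph{The CFF at one $(\xi,t)$, on any interval of $Q^2$, determines $F^g(x,\xi,t)$ for almost every $x$, including $|x|<\xi$. No change of the gluon GPD can be compensated by a change of the quark GPDs.}\medskip

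The same proof applies to $H^g$ and $E^g$ separately. For comparison, the massless NLO amplitude at one $(\xi,t)$ contains only two complex numbers.

\section{Sum rules for the angular momentum}
\label{sec:rules}

We first put two kinds of data in the common form
\begin{gather}
D(z)=\kappa z^2\int d\nu(y)\,k(y,z+i0)+p(z),\nonumber\\
p\in\N,\qquad\int d\nu=J_g(t),
\label{eq:D}
\end{gather}
where $\nu$ is a real measure on $[-Y,Y]$ of finite total variation $\|\nu\|$.

(i) The first choice is the complex CFF at one skewness, $D=\xi^2\F$. Here $Y=1/\xi$, $y=x/\xi$ and $d\nu=\frac12F^gdx$ for $0<x<1$.

(ii) The second choice uses only the imaginary part:
\begin{equation}
S(z)=\frac1\pi\int_0^{\xi_1}d\xi\,\xi\,\im\F(\xi,t,z),\quad
\xi_1=\frac{z_2}{z_2+8m^2}.
\label{eq:S}
\end{equation}
This range of $\xi$ is physical if $-t\ge4M^2\xi_1^2/(1-\xi_1^2)$, where $M$ is the proton mass. We assume that the coefficients of $\xi\im P$ are integrable in $\xi$, as for Regge growth slower than $\xi^{-2}$. We also use the double distribution representation \cite{Mueller,Radyushkin}
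\begin{equation}
F^g=\int_{|\beta|+|\alpha|\le1}d\beta\,d\alpha\,\delta(x-\beta-\alpha\xi)f(\beta,\alpha).
\end{equation}
Here $f$ is any integrable function even in both variables. The D-term cancels in $H+E$ \cite{PW}.

Only $\beta>0$ contributes to Eq.~(\ref{eq:imC}). At fixed $(\beta,\alpha)$ we have $\hat s=z(\beta/\xi+\alpha-1)/2$, and $\hat s\ge4m^2$ implies $\xi\le z/(z+8m^2)\le\xi_1$. The integral (\ref{eq:S}) thus covers the whole cut. Substituting $|d\xi|/\xi=d\hat s/[\hat s+z(1-\alpha)/2]$ and symmetrizing in $\alpha$ gives the charm part
\begin{equation}
S_c(z)=\frac{\kappa z^2}2\int_{\beta>0}d\beta\,d\alpha\,f(\beta,\alpha)\,k(\alpha,z).
\end{equation}
So $D=S$ has the form (\ref{eq:D}), with $Y=1$, $y=\alpha$ and $d\nu=\frac12d\alpha\int_{\beta>0}f\,d\beta$.

Next we remove $p$. Let $n=(K+1)(L+1)$, and choose $q>1$ such that $R=z_2/q^n>z_1$. With $(TD)(z)=D(qz)$, define real numbers $d_j$ by
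\begin{equation}
\sum_{j=0}^nd_jT^j=\prod_{l=0}^L\bigg(\frac{T-q^{-l}}{q^2-q^{-l}}\bigg)^{K+1}.
\end{equation}
The factor $T-q^{-l}$ lowers the power of the logarithm in $z^{-l}\ln^jz$. The product therefore annihilates $\N$, and it leaves $z^2$ unchanged. The function
\begin{equation}
G(z)=\sum_j\frac{d_jD(q^jz)}{\kappa z^2}=\int d\nu\sum_jd_jq^{2j}k(y,q^jz)
\label{eq:G}
\end{equation}
is measured on $[z_1,R]$, and $G(0)=J_g(t)$. If the error of $D$ is at most $\varepsilon$, the error of $G$ is at most
\begin{equation}
\delta=\frac{\varepsilon}{\kappa z_1^2}\sum_j|d_j|.
\end{equation}

We continue $G$ to the origin with a Carleman weight, a classical device \cite{Aizenberg,Ciulli}. Choose
\begin{equation}
0<a<\frac{8m^2}{q^n(Y+1)},\quad b=\min\Big\{z_1,\frac{8m^2}{q^n(Y-1)}\Big\}.
\end{equation}
Let $\Omega$ be the disc with diameter $[-a,R]$, slit along $[b,R)$. By Sec.~\ref{sec:loop}, $G$ is analytic in $\Omega$ and has continuous boundary values. It obeys $|G|\le C_0\|\nu\|$, with the GPD-independent constant
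\begin{equation}
C_0=\sup_{|y|\le Y,\ z\in\Omega}\Big|\sum_jd_jq^{2j}k(y,q^jz)\Big|<\infty.
\end{equation}

The map
\begin{equation}
w(z)=\sqrt{\frac{\zeta(b)^2}{\zeta(z)^2}-1},\qquad\zeta(z)=\frac{z+a}{R-z},
\end{equation}
takes $\Omega$ conformally onto $\re w>0$, with $w_0=w(0)>0$. The upper side of $[z_1,R]$ goes to $w=-i\tau$ with $\tau_1\le\tau\le1$, where $\tau_1=|w(z_1)|$. The lower side goes to the conjugate segment. Using the principal logarithm of each factor, set
\begin{equation}
\omega(w)=\frac1{i\pi}\ln\frac{(w+i)(w-i\tau_1)}{(w-i)(w+i\tau_1)}.
\end{equation}
The real part of $\omega$ lies between 0 and 1. It equals 1 on the two segments and 0 on the rest of the imaginary axis. At $w_0$, $\omega$ takes the real value
\begin{equation}
\theta=\frac2\pi\Big(\arctan\frac1{w_0}-\arctan\frac{\tau_1}{w_0}\Big)>0.
\label{eq:theta}
\end{equation}

For real $N$, the function $Ge^{N(\omega-\theta)}$ is bounded and analytic in $\re w>0$, and it equals $J_g(t)$ at $w_0$. This value is its Poisson integral over the imaginary axis. The part of that integral over the two segments is
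\begin{equation}
J^{(N)}=\frac2\pi\re\int_{\tau_1}^1\frac{w_0\,d\tau}{w_0^2+\tau^2}\,
e^{N[\omega(-i\tau)-\theta]}\,G(z(\tau)),
\label{eq:JN}
\end{equation}
which we evaluate with the measured $G$. The segments have Poisson weight $\theta$, and the exponential has modulus $e^{N(1-\theta)}$ on them. The remainder has weight $1-\theta$, and there the modulus is $e^{-N\theta}$. Therefore
\begin{equation}
|J^{(N)}-J_g(t)|\le\theta\,\delta\,e^{N(1-\theta)}+(1-\theta)\,C_0\|\nu\|\,e^{-N\theta}.
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{For exact data of either kind, on any window,}
\begin{equation}
J_g(t)=\lim_{N\to\infty}J^{(N)}.
\end{equation}
\emph{For data with errors and $\|\nu\|\le B$, the choice $e^N=C_0B/\delta$ gives}
\begin{equation}
|J^{(N)}-J_g(t)|\le\delta^{\theta}(C_0B)^{1-\theta}.
\label{eq:holder}
\end{equation}
\smallskip

In case (i), the only prior input to this bound is $\frac12\int_0^1|F^g|dx\le B$. No shape, sign or smoothness is assumed.

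Even this input can be dropped for the part of Eq.~(\ref{eq:ji}) that the threshold sweeps. Fix $\xi$, and suppose that $z_{\rm th}=8m^2\xi/(1-\xi)$ lies strictly inside the window. Put $r=\xi(1+8m^2/z)$ and $x_0=\xi(1+8m^2/z_2)$. Then $\im\F_c=0$ for $z\le z_{\rm th}$. For larger $z$, Eq.~(\ref{eq:imC}) becomes
\begin{equation}
\im\F_c=\frac{\alpha_se_c^2}2\int_r^1dx\,\sqrt{x-r}\,A(x,r)F^g(x),
\label{eq:abel}
\end{equation}
with $A=\sigma/[(x+\xi)^2\sqrt{x-r}\,]$. We have $v^2=(x-r)/(x-\xi)$ and $z/\hat s=2\xi/(x-\xi)$, and $\Lambda/v$ is analytic in $v^2$ for $v^2<1$. So $A$ is smooth for $x_0\le r\le x\le1$, and
\begin{equation}
A(r,r)=(r+\xi)^{-1}(r-\xi)^{-3/2}>0.
\end{equation}

Let $\chi\in C^2[x_0,1]$ satisfy $\chi(x_0)=\chi'(x_0)=0$. For example, $\chi$ may be a step that rises to 1 just above $x_0$. We look for a function $\varphi$ with
\begin{equation}
\int_{x_0}^xdr\,\varphi(r)\sqrt{x-r}\,A(x,r)=\chi(x).
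\label{eq:adj}
\end{equation}
Following Abel's method, we integrate against $(X-x)^{-1/2}$ over $x_0<x<X$. This operation is injective, since doing it twice gives $\pi$ times the ordinary integral. It yields
\begin{align}
&\int_{x_0}^Xdr\,\varphi(r)(X-r)V(X,r)=\psi(X),\nonumber\\
&V(X,r)=\int_0^1du\,\sqrt{\frac u{1-u}}\,A(r+u(X-r),r),\nonumber\\
&\psi(X)=\int_{x_0}^X\frac{\chi(x)\,dx}{\sqrt{X-x}}.
\end{align}
The conditions on $\chi$ give $\psi\in C^2$ and $\psi(x_0)=\psi'(x_0)=0$. Two derivatives therefore give the equivalent equation
\begin{align}
\frac\pi2A(X,X)\varphi(X)&+\int_{x_0}^Xdr\,\varphi(r)\,\partial_X^2[(X-r)V]\nonumber\\
&=\psi''(X).
\end{align}
This is a Volterra equation of the second kind with a continuous kernel. Its Neumann series converges to a continuous solution $\varphi$.

For $z>z_{\rm th}$, set $W_\chi(z)=\varphi(r)|dr/dz|/(\alpha_se_c^2)$. On $[z_1,z_{\rm th}]$, let $W_\chi$ be the real element of $\N$ for which $\int_{z_1}^{z_2}W_\chi\,p\,dz=0$ for all $p\in\N$. It exists because the functions $z^{-l}\ln^jz$ have an invertible Gram matrix on $[z_1,z_{\rm th}]$. This second piece does not affect the charm term, which vanishes there. Equations (\ref{eq:abel}) and (\ref{eq:adj}) and Fubini's theorem now give the second sum rule.

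\medskip\noindent\textbf{Result 3.} \emph{The bounded weight $W_\chi$ does not depend on the GPDs, and}
\begin{equation}
\frac12\int_{x_0}^1dx\,\chi(x)F^g(x,\xi,t)=\int_{z_1}^{z_2}dz\,W_\chi(z)\im\F.
\label{eq:lin}
\end{equation}
\emph{An error of at most $\varepsilon$ in $\im\F$ causes an error of at most $\varepsilon\int|W_\chi|dz$.}\medskip

For this moment, power-law accuracy does not depend on truncating the light-parton terms. Let $\im P$ be any function analytic in a fixed open ellipse $U$ that contains the window. This covers any resummation that is analytic there. Consider two candidates whose values of $\im\F$ agree within $\varepsilon$, and whose light terms differ by a function $p$ with $|p|\le B'$ in $U$, where $B'\ge\varepsilon$.

Below threshold, $|p|\le\varepsilon$. The two-constants theorem \cite{Ransford} then gives $|p|\le\varepsilon^{\theta'}B'^{1-\theta'}$ on $[z_{\rm th},z_2]$. Here $\theta'>0$ is the minimum on that interval of the harmonic measure of $[z_1,z_{\rm th}]$ in $U$. The left sides of Eq.~(\ref{eq:lin}) for the two candidates thus differ by at most
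\begin{equation}
\big(\varepsilon+\varepsilon^{\theta'}B'^{1-\theta'}\big)\int_{z_{\rm th}}^{z_2}|W_\chi|\,dz.
\label{eq:resum}
\end{equation}

\section{Application to EicC and EIC kinematics}
\label{sec:proj}

We now take $K=1$, $L=0$, $m=1.5$~GeV and $\alpha_s=0.3$, so that $\kappa=1.28\times10^{-4}$~GeV$^{-4}$. The numbers below are evaluations of the formulas above. No simulation is involved.

Consider $\xi=0.1$, or $x_B\approx0.18$, and $1\le Q^2\le30$~GeV$^2$. At the EicC energy $\sqrt s=16.7$~GeV, this window satisfies the cuts on inelasticity and on the hadronic invariant mass used in Ref.~\cite{Xie}. Choose $q^2=1.2$ and $a=4/3$~GeV$^2$. Then $R=25$~GeV$^2$, $b=z_1$ and $\tau_1=0$, and Eq.~(\ref{eq:theta}) becomes
\begin{equation}
\theta=\frac2\pi\arcsin\frac{a(R-z_1)}{R(a+z_1)}\approx0.37.
\end{equation}
We do not claim that this exponent is optimal.

If the window extends to infinity, there is a threshold sum rule with an elementary weight. Put $\lambda=4m^2/z$ and $u=(x-\xi)/2\xi$, so that $\rho=\lambda/u$ and $\sigma=\sigma_0+v/u$. The moments of Sec.~\ref{sec:loop} give
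\begin{equation}
\int_0^u\!\sigma\,d\lambda=\frac{14u}9+\frac23,\quad
\int_0^u\!\lambda\sigma\,d\lambda=\frac{22u^2}{45}+\frac{4u}{15}.
\end{equation}
With coefficients $72/77$ and $45/22$, these add up to $(1+u)^2-29/77$. Since $x+\xi=2\xi(1+u)$, we find
\begin{align}
&\frac12\int_\xi^1dx\,\bigg[1-\frac{29}{77}\Big(\frac{2\xi}{x+\xi}\Big)^2\bigg]F^g\nonumber\\
&\quad=\frac{4\xi^2}{\alpha_se_c^2}\int_0^{\lambda_0}d\lambda\,
\Big(\frac{45\lambda}{22}+\frac{72}{77}\Big)\im(\F-P),
\label{eq:closed}
\end{align}
where $\lambda_0=(1-\xi)/2\xi$. The function $\im P$ is the straight line in $\ln z$ through two measurements with $z\le z_{\rm th}$.

For $\xi=0.1$ we have $z_{\rm th}=2$~GeV$^2$, and we take those measurements at 1 and 2~GeV$^2$. The weight on the right of Eq.~(\ref{eq:closed}) has total integral 7.48, of which 1.5\% lies above 30~GeV$^2$. The mean of $\ln(z/z_{\rm th})$ under this weight is 0.584. An error $\varepsilon$ in $\im\F$ therefore causes an error of at most
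\begin{equation}
7.48\,\Big(2+\frac{2\times0.584}{\ln2}\Big)\varepsilon<28\,\varepsilon.
\label{eq:28}
\end{equation}

The full moment $J_g(t)$ is already constrained by three values of $Q^2$. With $\eta=z/4m^2>0$ and $|\alpha|\le1$, Eq.~(\ref{eq:k}) reads
\begin{align}
k(\alpha,z)={}&\frac{45}{22}\int_0^1d\rho\,\rho\,\frac{\sigma_0+\eta\rho v}{(1+\eta\rho)^2}\nonumber\\
&\times\frac{1+\eta\rho/2}{(1+\eta\rho/2)^2-(\alpha\eta\rho/2)^2}.
\label{eq:krho}
\end{align}
The first fraction in the integrand is at most $\sigma_0$, because $v\le\sigma_0$. The second exceeds its value at $\alpha=0$ by at most $(\alpha\eta\rho/2)^2$. Equation (\ref{eq:mom}) then gives
\begin{equation}
0\le k(\alpha,z)-k(0,z)\le\frac{13}{165}\,\alpha^2\eta^2.
\label{eq:flat}
\end{equation}

In GeV units, take $z=2$, 3 and 4.5, which are equally spaced in $\ln z$. Then $\xi_1=0.2$, which is physical for $-t\ge0.15$~GeV$^2$. Expanding Eq.~(\ref{eq:krho}) in $\eta$ gives $k(0,z)\approx0.821$, 0.751 and 0.664. The second difference of $z^2k(0,z)$ is thus $\Delta\approx3.21$. The light-parton term cancels in
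\begin{equation}
\widehat J_g=\frac{S(4.5)-2S(3)+S(2)}{\kappa\Delta}.
\end{equation}
By Eq.~(\ref{eq:flat}), the second difference of $z^2k(\alpha,z)$ differs from $\Delta$ by at most $\frac{13}{165}\alpha^2(4.5^4+2^4)/81<0.415\,\alpha^2$. An error $\varepsilon$ in $\im\F$ changes each $S$ by at most $\xi_1^2\varepsilon/2\pi$. Hence
\begin{equation}
|\widehat J_g-J_g(t)|\le63\,\varepsilon+0.13\int\alpha^2|d\nu|.
\label{eq:three}
\end{equation}
This form uses the small-$\xi$ coverage of the EIC. The unmeasured end of the integral (\ref{eq:S}) must still be extrapolated.

\section{Discussions and summary}
\label{sec:sum}

The bands of Ref.~\cite{Xie} constrain one combination of $J_u$ and $J_d$ within one model. We have shown that the same process determines $J_g(t)$, and through Eq.~(\ref{eq:total}) the total light-quark angular momentum, without a GPD model. This holds at NLO, the order at which the massless amplitude has exact shadow GPDs. The error is a power of the experimental error for the full moment, and it is linear for the part swept by the charm threshold. Neither statement refers to a finite basis of GPDs.

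The results do not provide a smaller numerical error bar for the planned experiments. The charm term is small: at $\xi=0.1$ and $Q^2=2$~GeV$^2$, the leading term of Eq.~(\ref{eq:EH}) is about $0.05\,J_g$. To guarantee $\pm0.06$ through Eq.~(\ref{eq:28}), one needs $\im\F$ to about $\pm0.002$. This is far beyond the 10\% systematic error assumed in Ref.~\cite{Xie}.

At that precision, several terms omitted from Eq.~(\ref{eq:amp}) cannot be assumed small. They include two-loop massive corrections, some of which multiply the large quark GPDs, and corrections in $M^2/m^2$ and $t/m^2$, including intrinsic charm \cite{Franz}. For resummed light-parton terms, we have proved a power law only for the truncated moment, Eq.~(\ref{eq:resum}).

The sum rules also leave $J_u-J_d$ undetermined, so flavor separation needs further input, for instance from lattice QCD. The limit $t\to0$ requires an extrapolation, as in every DVCS analysis. The natural next step is to calculate the two-loop massive coefficient functions and to optimize the weights for realistic error correlations.

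\end{document}
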